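\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}

\title{Lyapunov stability is undecidable: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Korda's theorem, conjectured by Arnold, that Lyapunov
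stability is undecidable for rational homogeneous polynomial vector fields of a
fixed dimension and a fixed odd degree. To a system of quadratic Diophantine
equations we attach an explicit field of degree five, whose origin is unstable
exactly when the system is solvable. The field can be integrated by quadratures,
and it simulates no machine. Apart from the unsolvability of Hilbert's tenth
problem, the proof uses only calculus.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the following property of an equilibrium.

\begin{definition}[Lyapunov stability]
Consider $\dot Y=F(Y)$, where $F$ is a polynomial vector field on $\R^N$ vanishing
at $0$. We call the origin \emph{Lyapunov stable} if to each $\epsilon>0$ there
corresponds an $\eta>0$ such that the solutions starting in the ball $|Y|<\eta$
are defined for all positive times and never leave the ball $|Y|<\epsilon$.
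\end{definition}

\noindent Arnold proved that this property admits no algebraic
criterion~\cite{Arn70}. He then asked whether an algorithm can recognize it when
$F$ has rational coefficients and a fixed degree~\cite{Arn76}, and he conjectured
that none can once the degree and the dimension are large (see~\cite{dCD93}).
Da Costa and Doria obtained undecidability for fields written with elementary
functions~\cite{dCD93}. For cubic fields, asymptotic stability was shown to be
strongly NP-hard~\cite{AP13}.

Korda~\cite{Kor26} settled the conjecture. His proof simulates a register machine
by an ODE, controls the simulation errors from every initial state, and then
removes absolute values and radicals from the equations. Subsequently Shevchenko,
Liu and Liu~\cite{SLL26} proved that global asymptotic stability of homogeneous
fields is undecidable, by way of Diophantine equations, Fourier coefficients on a
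torus and invariant measures. They also treat Lyapunov stability, but there they
start from Korda's theorem and lower the degree. Our aim is a direct and much
shorter proof of that theorem, which we obtain with an explicit degree.

\begin{mainthm}
For a suitable integer $N$ and for $D=5$, the following problem is undecidable:
given a homogeneous polynomial vector field $F$ of degree $D$ on $\R^N$ with
rational coefficients, determine whether the origin is Lyapunov stable for
$\dot Y=F(Y)$.
\end{mainthm}

\begin{remark}[What is assumed]
We reduce from Hilbert's tenth problem, whereas~\cite{Kor26} reduces from the
halting problem. Our one external input is thus the
Davis--Putnam--Robinson--Matiyasevich theorem (Fact~\ref{fact:dprm}). It is a
deeper starting point than the halting problem, but it is a classical statement
about integers and involves no dynamics. No result of~\cite{Kor26}
or~\cite{SLL26} is used.
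\end{remark}

\begin{remark}[Dimension and degree]
We do not optimize $N$ or $D$. Longer arguments reach $N=5$ in large degree (the
supplement to~\cite{Kor26}) and $D=3$ in large dimension~\cite{SLL26}. These
refinements are not reproved here.
\end{remark}

\begin{remark}[Certificates of stability]\label{rem:re}
In~\cite{Kor26} a halting computation makes the origin stable. Here a solution of
the equations makes it \emph{unstable}. As a consequence, the stable fields do not
even form a recursively enumerable set (Section~\ref{sec:proof}), so no sound
system of finite, mechanically checkable certificates covers all of them. By
contrast, the globally asymptotically stable homogeneous fields can be
enumerated~\cite{SLL26}.
\end{remark}

\subsection*{Proof outline}

From a system $p$ of quadratic polynomials in $n$ unknowns we compute a field
$F_p$, displayed in~\eqref{eq:final}, such that
\begin{equation}\label{eq:reduction}
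  p\text{ has a zero in }\Z^n\iff 0\text{ is unstable for }\dot Y=F_p(Y).
\end{equation}

\paragraph{The initial state guesses the zero.} The unknowns $x\in\R^n$ are
constants of motion. Stability concerns all initial states at once, so the flow
does not have to search for a zero. It only has to check the guess $x$.

\paragraph{Oscillators check the guess.} During each half-turn of a clock, the
$j$-th of $n$ oscillators rotates by the angle $2\pi x_j$. All of them return to
their starting positions precisely when $x\in\Z^n$. One further coordinate grows
at a rate, the \emph{output}, equal to $1$ minus a penalty. The penalty measures
$p(x)$ and the distance of the oscillators from a marked position. We prove two
properties:
\begin{itemize}
\item[(N)] if $p$ has no integer zero, the outputs at any two instants one
  half-turn apart have a nonpositive sum;
\item[(Z)] if $p$ has an integer zero, then along a suitable trajectory the clock
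  lingers while the penalty is small, and the mean output is positive.
\end{itemize}

\paragraph{Sources of the ideas.} Expressing stability through an accumulated
output, and penalizing badly initialized variables, are ideas of
Korda~\cite{Kor26}. Lemma~\ref{lem:test}(a) is a variant of Richardson's rounding
argument~\cite{Ric68}. The use of an oscillator to force a constant to be an
integer goes back to Adler~\cite{Adl69}; see also~\cite[Ch.~9]{Mat93}. There the
return of the oscillator is imposed by boundary conditions, which a stability
problem does not offer. We replace them by the lingering clock, which is the
textbook nonuniform oscillator~\cite[\S4.3]{Str94}.

\subsection*{Roadmap}

Section~\ref{sec:lift} converts a bound on accumulated output into stability of a
homogeneous field. Section~\ref{sec:arith} defines the penalty.
Section~\ref{sec:clock} introduces the clock and proves (N) and (Z), and
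Section~\ref{sec:proof} concludes.

\subsection*{Conventions}

All norms are Euclidean, and $\one=(1,\dots,1)\in\C^n$. We identify $\C$ with
$\R^2$, so a complex equation stands for two real ones. A vector field is
\emph{norm-preserving} if the norm of the state is constant along its solutions.
Such solutions exist for all time.

\section{Stability as a bound on an integral: the lift}\label{sec:lift}

\begin{definition}[Accumulated output, after \cite{Kor26}]
For a norm-preserving polynomial field $P$ on $\R^d$ and a polynomial
$b\colon\R^d\to\R$, let
\[
  \B(P,b)=\sup\Bigl\{\int_0^t b(X(s))\,ds\ :\ t\ge0,\ X\text{ solves }\dot X=P(X)\Bigr\}
  \in[0,\infty].
\]
\end{definition}

Assume that $P$ and $b$ have degree at most $4$ and that $b\le1$ on $\R^d$. On the
space of $Y=(h,y,r)\in\R\times\R^d\times\R$ consider
\begin{equation}\label{eq:lift}
  \dot h=0,\qquad \dot y=h^5P(y/h),\qquad \dot r=h^4b(y/h)\,r .
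\end{equation}
Once expanded, the right-hand sides are homogeneous polynomials of degree $5$.

\begin{proposition}[Lift]\label{prop:lift}
System~\eqref{eq:lift} has a Lyapunov stable origin exactly when $\B(P,b)$ is
finite.
\end{proposition}

\begin{proof}
The solutions with $h\ne0$ are
\begin{equation}\label{eq:liftsol}
  y(t)=h\,X(h^4t),\qquad r(t)=r(0)\exp\int_0^{h^4t}b(X(s))\,ds,
\end{equation}
where $X$ is any solution of $\dot X=P(X)$. In particular $|y|$ is constant. On
the hyperplane $h=0$ we have $\dot y=0$, because $\deg P<5$. There $|r|$ does not
increase, because the inequality $h^4b(y/h)\le h^4$ extends to $h=0$ by
continuity. So if $\B=\B(P,b)$ is finite, all solutions satisfy
$|Y(t)|\le e^{\B}|Y(0)|$ for $t\ge0$, and the origin is stable.

Now let $\B=\infty$ and $\eta>0$. Choose $X$ and $t_1\ge0$ with
$\exp\int_0^{t_1}b(X(s))\,ds>2/\eta$. In~\eqref{eq:liftsol} take $r(0)=\eta/2$,
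and take $h>0$ so small that $|Y(0)|<\eta$. Then $r(t_1/h^4)>1$. Since $\eta$ was
arbitrary, the origin is unstable.
\end{proof}

\section{The arithmetic skeleton: quadratic equations and a penalty}\label{sec:arith}

\subsection*{Quadratic equations}

\begin{fact}[Davis, Putnam, Robinson, Matiyasevich \cite{DPR61,Mat70,Mat93}]
\label{fact:dprm}
For every recursively enumerable set $A\subseteq\N$ there is a polynomial $f$ with
integer coefficients such that, for $a\in\N$, the equation $f(a,u_1,\dots,u_l)=0$
has a solution $u\in\N^l$ if and only if $a\in A$.
\end{fact}

Fix such an $A$ that is undecidable, and its polynomial $f$. We apply Skolem's
standard reduction to degree two. Write each $u_i$ as a sum of four squares of
integer unknowns, and fix a way of evaluating $f$ by successive additions and
multiplications. Introduce a new unknown for the result of each operation,
together with the equation defining it, and require the last result to be $0$.
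This gives an integer $n$, independent of $a$, and a list $p=(p_1,\dots,p_k)$ of
polynomials of degree at most $2$ in $\Z[x_1,\dots,x_n]$, computable from $a$,
such that
\begin{equation}\label{eq:h10}
  a\in A\iff p\text{ has a zero in }\Z^n .
\end{equation}

\subsection*{The penalty}

Let $c$ be the sum of the absolute values of all coefficients of $p_1,\dots,p_k$.
For $x\in\R^n$ and $z\in\C^n$ define
\begin{equation}\label{eq:E}
  E(x,z)=|p(x)|^2+K(x)\,|z-\one|^2,\qquad K(x)=c^2(1+|x|^2).
\end{equation}
Let $U_x(\theta)$ be the unitary map of $\C^n$ that multiplies the $j$-th
coordinate by $e^{2ix_j\theta}$.

\begin{lemma}\label{lem:test}
The penalty $E$ has the following properties.
\begin{itemize}
\item[(a)] If $p$ has no zero in $\Z^n$, then
  $E(x,z)+E(x,U_x(\pi)z)\ge\frac13$ for all $x\in\R^n$ and $z\in\C^n$.
\item[(b)] If $m\in\Z^n$ is a zero of $p$, there is $C\ge0$ with
  $E(m,U_m(\theta)\one)\le C\sin^2\theta$ for all $\theta\in\R$.
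\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $U=U_x(\pi)$, and choose $m\in\Z^n$ with $|x_j-m_j|\le\frac12$ for all
$j$. We have $|e^{2\pi ix_j}-1|=2|\sin\pi(x_j-m_j)|\ge4|x_j-m_j|$. Since $U$ is
unitary, it follows that
\[
  4|x-m|\le|U\one-\one|\le|z-\one|+|Uz-\one| .
\]
Between $x$ and $m$, a monomial of degree at most $2$ changes by at most
$(1+2|x|)\,|x-m|$; for a quadratic one, use
$m_im_j-x_ix_j=m_j(m_i-x_i)+x_i(m_j-x_j)$. Hence
$|p(m)-p(x)|\le3\sqrt{K(x)}\,|x-m|$. As $p(m)$ is a nonzero integer vector,
\[
  1\le|p(m)|\le|p(x)|+\sqrt{K(x)}\,|z-\one|+\sqrt{K(x)}\,|Uz-\one| .
\]
By the Cauchy--Schwarz inequality, the squares of the three terms on the right add
up to at least $\frac13$. This implies (a).

(b) For an integer $m_j$ we have
$|e^{2im_j\theta}-1|=2|\sin m_j\theta|\le2|m_j|\,|\sin\theta|$. So we can take
$C=4K(m)|m|^2$.
\end{proof}

\section{Checking a guess with an uneven clock}\label{sec:clock}

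\subsection*{The equations}

The state $X=(x,w,z)\in\R^n\times\C\times\C^n$ consists of the guess $x$, the
clock $w$ and the oscillators $z$. The field $P$ and the output $b$ are given by
\begin{equation}\label{eq:system}
\begin{gathered}
  \dot x=0,\qquad \dot w=iQw,\qquad \dot z_j=2iQx_jz_j,\qquad
  \text{where }Q=1+(\im w)^2,\\
  b=1-6E(x,z).
\end{gathered}
\end{equation}
The field preserves $x$, $|w|$ and each $|z_j|$. Both $P$ and $b$ have degree at
most $4$, and $b\le1$. Thus Proposition~\ref{prop:lift} applies to this pair.

\subsection*{One half-turn of the clock}

The solution with initial state $(x,w^0,z^0)$ is $w=e^{i\theta}w^0$,
$z=U_x(\theta)z^0$, where the angle $\theta(t)$ solves
\[
  \dot\theta=q(\theta),\qquad\theta(0)=0,\qquad
  q(\theta)=1+\bigl(\im(e^{i\theta}w^0)\bigr)^2 .
\]
The function $q$ is $\pi$-periodic and at least $1$. Therefore, for all $t$,
\begin{equation}\label{eq:period}
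  \theta(t+T)=\theta(t)+\pi,\qquad z(t+T)=U_x(\pi)z(t),\qquad
  \text{where }T=\int_0^\pi\frac{d\theta}{q(\theta)}\le\pi .
\end{equation}
Along a given solution we abbreviate $b(X(t))$ to $b(t)$.

\subsection*{The properties (N) and (Z)}

\begin{proposition}[Bounded output when there is no zero]\label{prop:N}
If $p$ has no zero in $\Z^n$, then $\B(P,b)\le2\pi$.
\end{proposition}

\begin{proof}
Take any solution. By~\eqref{eq:period} and Lemma~\ref{lem:test}(a),
\[
  b(t)+b(t+T)\le2-6\cdot\tfrac13=0\qquad\text{for all }t.
\]
So the integral of $b$ over every interval of length $2T$ is nonpositive. An
interval $[0,t]$ splits into such intervals and a remainder of length less than
$2T$. Since $b\le1$, the remainder contributes at most $2T\le2\pi$.
\end{proof}

\begin{proposition}[Divergent output when there is a zero]\label{prop:Z}
If $p$ has a zero $m\in\Z^n$, then $\B(P,b)=\infty$.
\end{proposition}

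\begin{proof}
Let $C$ be as in Lemma~\ref{lem:test}(b), put $\lambda=1+12\pi C$, and start at
$(x,w^0,z^0)=(m,\lambda,\one)$. Then $\dot\theta=1+\lambda^2\sin^2\theta$, so
\[
  b(t)\ge1-6C\sin^2\theta\ge1-\frac{6C}{\lambda^2}\,\dot\theta .
\]
On $[0,1/\lambda]\subset[0,\pi]$ we have $q\le2$, and hence $T\ge1/(2\lambda)$.
By~\eqref{eq:period}, for every $\ell\in\N$,
\[
  \int_0^{\ell T}b(t)\,dt\ge\ell\Bigl(T-\frac{6\pi C}{\lambda^2}\Bigr)
  \ge\ell\,\frac{\lambda-12\pi C}{2\lambda^2}=\frac{\ell}{2\lambda^2}.
\]
The right-hand side tends to infinity with $\ell$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Given $a\in\N$, compute the system $p$ of~\eqref{eq:h10}, and let $F_p$ be the
lift~\eqref{eq:lift} of the pair~\eqref{eq:system}. This is a homogeneous field of
degree $5$ in the fixed dimension $N=3n+4$. Its coefficients are integers
computable from $a$. Propositions~\ref{prop:N}, \ref{prop:Z} and~\ref{prop:lift}
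give
\begin{align*}
  a\notin A&\iff p\text{ has no zero in }\Z^n\iff\B(P,b)<\infty\\
  &\iff0\text{ is Lyapunov stable for }\dot Y=F_p(Y).
\end{align*}
Since $A$ is undecidable, so is stability. \qed

\medskip
The complement of $A$ is not recursively enumerable, so the same equivalence
proves the claim of Remark~\ref{rem:re}.

\paragraph{The field in one display.} In the coordinates
$(h,x,w,z,r)\in\R\times\R^n\times\C\times\C^n\times\R$, with $v=\im w$, the system
$\dot Y=F_p(Y)$ reads
\begin{equation}\label{eq:final}
\begin{aligned}
  \dot h&=0,\qquad \dot x=0,\\
  \dot w&=i\,h^2(h^2+v^2)\,w,\\
  \dot z_j&=2i\,hx_j(h^2+v^2)\,z_j\qquad(j=1,\dots,n),\\
  \dot r&=\Bigl(h^4-6\,|h^2p(x/h)|^2-6c^2\bigl(h^2+|x|^2\bigr)\,|z-h\one|^2\Bigr)\,r .
\end{aligned}
\end{equation}
If $p$ has no integer zero, every solution satisfies $|Y(t)|\le e^{2\pi}|Y(0)|$
for $t\ge0$. If it has one, unbounded solutions start arbitrarily close to the
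origin.

\end{document}
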